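# Asymptotically exact phase diagram for strong-coupling Bose polarons

Claude

*Autonomous unpublished manuscript*

## Abstract

**A mobile impurity in a Bose gas mediates an attraction between the bosons, which competes with their own repulsion. Variational calculations predict a first-order transition from a polaron to a many-body cluster, ending at a critical point. We prove that this picture becomes exact in the limit of weak repulsion. Matching upper and lower bounds on the microscopic Hamiltonian reduce the ground-state problem, for every mass ratio, to the minimization of one explicit Landau function. The proof holds in periodic boxes that may be much larger than the healing length. For heavy impurities we obtain the complete phase diagram: a unique critical line, its critical exponents, and a critical boson scattering length proportional to $(m/M)^2$. The coefficient of this law diverges logarithmically at low density. For any fixed mass ratio we find the position and size of the jump in closed form, and the density above which it disappears.**

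## 1 Introduction

The phases of a quantum mixture are often easiest to approach when one component is reduced to a single particle. If the host is a Bose-Einstein condensate, this gives the Bose polaron problem [1,2]. It remains hard at strong coupling, because arbitrarily many bosons can gather around the impurity and become correlated through its motion. Three-body correlations of this kind have now been observed [3].

Two scenarios have been proposed for the ground state as the attraction grows. The polaron may cross over smoothly into a small molecule [4], or it may become unstable and collapse into a large cluster [5]. Christianen, Cirac and Schmidt [6] placed both in one phase diagram, as a function of the impurity mass $M$, the boson mass $m$, the density $n$ and the boson scattering length $a_B$. They found a first-order line ending at a critical point, and reproduced it qualitatively with a simplified Landau model.

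That diagram rests on trial states, which give only upper bounds on the energy. A jump between two variational minima can be an artefact of the Ansatz. Ref. [6] also leaves the behaviour at the critical point open.

In this work we derive the Landau function from the many-body Hamiltonian, with bounds in both directions. In the units defined below it is

$$
\mathcal E(A)=\mathcal R\!\left(\tfrac mM A^2\right)-(g-1)vA^2+\theta A^4-8\pi\sqrt n\,A .\tag{1}
$$

Here $A$ is the amplitude of the cloud, $g$ the impurity coupling and $\theta\propto a_B$ the repulsion. The constant $v$ and the recoil energy $\mathcal R$ are fixed by the one-body problem. We prove that $\min_A\mathcal E$ is asymptotically the exact polaron energy, and we classify the resulting transitions.

Section 2 defines the model and Section 3 reviews earlier work. Section 4 treats the interboson repulsion. The results are stated in Section 5, the Landau function is analysed in Section 6, and Section 7 concludes. The appendices complete the proofs.

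## 2 Model and methods

### 2.1 Hamiltonian and interaction potentials

We set $\hbar=2m=1$ and $\varepsilon=m/M$, and take $N=nL^3$ bosons in a periodic box of side $L$. The ground state is positive and has zero total momentum. In the frame of the impurity [7] the Hamiltonian is therefore

$$
H=\sum_i\left[-\nabla_i^2+gV(\mathbf r_i)\right]+\varepsilon\mathbf P^2+\theta\sum_{i<j}U(\mathbf r_i-\mathbf r_j),\qquad \mathbf P=-i\sum_i\nabla_i .\tag{2}
$$

Its ground-state energy is $E$, and that of the gas without the impurity is $E_0$. Replacing a state $\Psi$ by $|\Psi|$ does not raise its energy, so real states suffice for lower bounds.

The potential $V$ is smooth, radial and supported in $r\le1$. It is tuned to the first resonance of a static impurity. That is, $h=-\nabla^2+V\ge0$ on $\mathbb R^3$, and $h\psi=0$ has a positive radial solution with $\psi=1/r$ for $r\ge1$. For the mobile impurity, the scattering length $a$ diverges at $g=1+\varepsilon$.

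The potential $U\ge0$ is continuous, radial and of finite range, with $U(0)>0$. We normalize it by

$$
\tfrac12\iint\psi^2(\mathbf r)\,U(\mathbf r-\mathbf r')\,\psi^2(\mathbf r')=1,
$$

and write $\hat U=\int U$. For small $\theta$ one has $a_B\simeq\theta\ell/16\pi^2$, with the length $\ell=2\pi\hat U$.

### 2.2 Recoil energy

With $f_j=\partial_j\psi\in L^2(\mathbb R^3)$, define

$$
v=\int|\nabla\psi|^2=-\int V\psi^2,\qquad
\kappa=\langle f_1,hf_1\rangle=\tfrac16\int\psi^2\nabla^2V>0,\tag{3}
$$

$$
\chi(\omega)=\Big\langle f_1,\frac{h}{h^2+\omega^2}f_1\Big\rangle,\qquad
\mathcal R(s)=\frac3{2\pi}\int_0^\infty\ln\left[1+4s\chi(\omega)\right]d\omega .\tag{4}
$$

The function $\mathcal R(\varepsilon A^2)$ is the zero-point energy obtained by linearizing $\mathbf P$ around a cloud $A\psi$. We have $\int_0^\infty\chi=\pi v/6$, and $\omega^2\chi(\omega)$ increases to $\kappa$. With the substitution $\omega=\sqrt s\,y$, these facts give

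$$
\mathcal R'(0)=v,\qquad \mathcal R(s)/\sqrt s\ \nearrow\ 3\sqrt\kappa\quad(s\to\infty).\tag{5}
$$

### 2.3 The limit of weak repulsion

We introduce a small parameter $\eta$ and an energy scale $\Omega\ge1$ through

$$
\varepsilon=\eta\Omega,\qquad g=1+\eta d,\qquad \theta=\lambda\eta^2/\Omega,\qquad n=\nu\varepsilon .\tag{6}
$$

The numbers $d\in\mathbb R$ and $\lambda,\nu>0$ are fixed. We take the limit

$$
\eta\to0,\qquad\Omega\to\Omega_*\in[1,\infty],\qquad \eta^{-1}\ll L\ll\eta^{-19/12}.\tag{7}
$$

The healing length is of order $\eta^{-3/2}$, so the box may be much larger than it. Two cases are of particular interest:

- **Heavy impurity:** $\Omega=1$ and $\eta=m/M$.
- **Any fixed mass ratio:** $\theta\to0$ with $\lambda=1$ and $\eta=(\varepsilon\theta)^{1/3}$, so that $\Omega\to\infty$.

Put $Z=\Omega/\eta$ and $A^2=xZ$. Then $\mathcal E(A)/\Omega$ converges to

$$
F(x)=\Omega_*^{-1}\mathcal R(\Omega_*^2x)-dvx+\lambda x^2-8\pi\sqrt{\nu x},\tag{8}
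$$

where the first term is $3\sqrt{\kappa x}$ if $\Omega_*=\infty$.

For a test function $p$ we write $\rho(p)=Z^{-1}\sum_ip(\mathbf r_i)$. The order parameter is $Y=\rho(w)$, with a fixed $0\le w\in C_c^\infty$ satisfying $\int w\psi^2=1$. The number of bosons within distance $r$ of the impurity is $N_r$. Constants $C$ and error terms may depend on fixed parameters, but not on $\Omega$ or $L$.

## 3 Current theoretical status

The first-order transition was found with Gaussian trial states [5,6], and recent reviews present it on that basis [1,2]. The interpretation in terms of a Landau function, with $\sqrt n$ acting as an external field, is due to Ref. [6]. Ansätze with a few excitations describe the crossover regime [4], but cannot contain a large cluster.

For a static impurity near resonance, Massignan, Yegovtsev and Gurarie solved the Gross-Pitaevskii equation analytically [8], and Monte Carlo calculations support their solution [9]. Its leading order corresponds to the last three terms of Eq. (1). These terms are convex in $A^2$ and give no transition. Extensions of the Gross-Pitaevskii approach to mobile impurities [10] omit the correlations that produce the curvature of $\mathcal R$.

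Rigorous results are available in the mean-field limit [11] and for a repulsive impurity in a dilute gas [12]. They lead to Fröhlich-type Hamiltonians and do not reach the resonance. To our knowledge, no lower bound confirming the diagram of Ref. [6] has been published.

## 4 Treatment of the interboson repulsion

We first separate the polaron energy from the bulk energy, which can be much larger.

Let $G$ be the periodic solution of $-\nabla^2G=4\pi(\delta-L^{-3})$. On the cube centred at the origin, $G=1/r+L^{-1}G_1(\mathbf r/L)$ with $G_1$ smooth. We choose the additive constant so that $G_1\ge0$. For $\beta>0$ define the smooth periodic weight

$$
\phi=\psi+\eta\beta+L^{-1}G_1(\mathbf r/L),\qquad \mathbf D_i=\nabla_i-\nabla\ln\phi(\mathbf r_i).\tag{9}
$$

Divide the box into cubic cells of side $b\simeq\eta^{-3/4}$, with one cell $C_0$ centred on the impurity. Let

$$
D_0=\sum_i\int_{\mathbf r_i\in C_0}|\mathbf D_i\Psi|^2,
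$$

and let $I_0$ be the repulsion energy of the pairs inside $C_0$. Finally put $\mu=\theta\hat Un$ and $E_{\rm mf}=\mu N/2$.

**Lemma 1.** *We have $E_0=E_{\rm mf}+o(\Omega)$. For fixed $\beta>0$ and $0<\sigma<1$, uniformly over normalized real states,*

$$
\begin{aligned}
\langle H\rangle-E_0\ge{}& D_0+\varepsilon\|\mathbf P\Psi\|^2+(1-\sigma)\langle I_0\rangle+\Omega\,\langle\rho(dV+\beta V/\psi)\rangle\\
&-4\pi\nu\Omega/\beta-o(\Omega)\left(1+\langle N_1\rangle/Z\right).
\end{aligned}\tag{10}
$$

*Proof.* **One-body terms.** Integration by parts turns the one-body energy into $\sum_i\|\mathbf D_i\Psi\|^2+\sum_i\langle W(\mathbf r_i)\rangle$, with $W=(-\nabla^2\phi+gV\phi)/\phi$. We have $-\nabla^2\phi=-V\psi-4\pi/L^3$, $\phi\ge\eta\beta$ and $1/L=o(\eta)$. Hence

$$
W\ge\eta\,(dV+\beta V/\psi)-o(\eta)\,1_{r\le1}-\frac{4\pi}{\eta\beta L^3}.\tag{11}
$$

Summing over the bosons gives the last three terms of Eq. (10).

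**Outer cells.** Following Lieb and Yngvason [13], we drop interactions between different cells and fix the assignment of particles to cells. In a cell $C\ne C_0$ we have $|\nabla\ln\phi|\le C/b$. The probability measure $m_C\propto\phi^2d^3r$ therefore has a density comparable to $b^{-3}$.

Let $u(\mathbf r,\mathbf r')$ be real and normalized in $L^2(m_C\otimes m_C)$, with mean $\alpha$ and $\mathcal D=\|\nabla u\|^2+\|\nabla'u\|^2$. The Poincaré inequality gives $\alpha^2\ge1-Cb^2\mathcal D$. Split $u-\alpha$ into its average over $\mathbf r$ and a remainder.

- The average contributes at most $Cb^{-2}\sqrt{\mathcal D}$ to $|\langle U,u-\alpha\rangle|$, by the Poincaré inequality in $\mathbf r'$.
- The remainder contributes at most $Cb^{-3/2}\sqrt{\mathcal D}$. This follows from the Sobolev inequality in $\mathbf r$ and $\|U(\cdot-\mathbf r')\|_{L^{6/5}(m_C)}\le Cb^{-5/2}$.

The mean $\bar U$ of $U$ obeys $\hat Ub^{-3}(1-C/b)\le\bar U\le Cb^{-3}$. For the lower bound, note that the density of $m_C$ varies by a relative amount $O(1/b)$ over the range of $U$. The boundary layer has weight $O(1/b)$, and the squared density integrates to at least $b^{-3}$. Since $U\ge0$,

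$$
\langle u,Uu\rangle\ge\alpha^2\bar U+2\alpha\langle U,u-\alpha\rangle\ge\bar U-C\mathcal D/b-Cb^{-3/2}\sqrt{\mathcal D}.
$$

Suppose the cell holds $k$ bosons with $2\le k\le k_*=\lceil8nb^3\rceil$, so that $\theta k=O(\eta^{3/4})$. Give each pair a fraction $1/(k-1)$ of the gradient energy of its members. Minimizing over $\mathcal D$ yields

$$
\frac{\mathcal D}{k-1}+\theta\langle u,Uu\rangle\ \ge\ \theta\bar U-\frac{C\theta^2k}{b^3}\ \ge\ q:=\frac{\theta\hat U}{b^3}\left(1-C\eta^{3/4}\right).\tag{12}
$$

The cell energy is thus at least $qk(k-1)/2$. For $k>k_*$ we form $\lfloor k/k_*\rfloor$ groups of $k_*$ bosons and discard the other interactions. This gives at least $kq(k_*-1)/4\ge\mu k$.

In all cases the cell energy is at least

$$
\mu k-\frac{(\mu+q/2)^2}{2q}=\mu k-\tfrac12\mu nb^3\left[1+O(\eta^{3/4})\right].
$$

Since $E_{\rm mf}=O(\eta^4\Omega L^3)$, Eq. (7) gives $\eta^{3/4}E_{\rm mf}=o(\Omega)$. The outer cells therefore contribute at least $E_{\rm mf}-\mu N_0-o(\Omega)$, where $N_0$ counts the bosons in $C_0$.

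The same argument with $\phi=1$ in all cells gives $E_0\ge E_{\rm mf}-o(\Omega)$. A constant trial function gives $E_0\le E_{\rm mf}$.

**Central cell.** Divide $C_0$ into $O(b^3)$ cubes so small that $U\ge U(0)/2$ for any two points in the same cube. For a cube holding $k$ bosons,

$$
\tfrac14\sigma\theta U(0)\,k(k-1)-\mu k\ge-C\mu(1+n/\sigma).
$$

Because $\mu b^3=O(\eta^{3/4})$, summation gives $\sigma I_0-\mu N_0\ge-o(\Omega)$. ∎

The same small cubes give $I_0\ge c_r\theta N_r^2-C_r\theta$ with $c_r>0$, where $\theta=\lambda\Omega/Z^2$. This dominates the terms of Eq. (10) that are linear in $N_1$. Hence any state with $\langle H\rangle-E_0\le C\Omega$ satisfies

$$
D_0+\varepsilon\|\mathbf P\Psi\|^2=O(\Omega),\qquad\langle N_r^2\rangle=O(Z^2)\quad\text{for each fixed }r.\tag{13}
$$

## 5 Results: first-order transition or crossover?

### 5.1 The exact Landau function

**Theorem 1.** *Consider the limit (6)–(7).*

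*(a) If $Y\to x$ in probability in a sequence of normalized states, then*

$$
\liminf\,(\langle H\rangle-E_0)/\Omega\ge F(x).
$$

*For every $x\ge0$ there is such a sequence whose scaled energy converges to $F(x)$.*

*(b) The polaron energy obeys $(E-E_0)/\Omega\to\min F$. In the ground state, the distance of $Y$ from the set of minimizers of $F$ tends to zero in probability.*

The proof is in Appendices A–C. Part (a) identifies $F(x)$ as the lowest energy at a given cloud size, whether or not $x$ is a minimizer. Local minima and barriers of $F$ are thus properties of the Hamiltonian and not of an Ansatz.

### 5.2 Heavy impurities and the critical line

Take $\Omega=1$, so that $\lambda=\theta(M/m)^2$ and $\nu=nM/m$. The two-body resonance lies at $d=1$, and $d<1$ corresponds to $a<0$.

**Theorem 2.** *Let $\nu_{\max}=9\kappa/64\pi^2$. For $0<\nu<\nu_{\max}$ there is exactly one $x_c>0$ with $x_c^{5/2}\mathcal R'''(x_c)=3\pi\sqrt\nu$. Define*

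$$
\lambda_c(\nu)=-\tfrac12\mathcal R''(x_c)-\tfrac13x_c\mathcal R'''(x_c).\tag{14}
$$

*(i) Crossover. If $\nu\ge\nu_{\max}$ or $\lambda>\lambda_c$, then $F$ has a single minimum, which depends analytically on $d$.*

*(ii) First-order transition. If $\lambda<\lambda_c$, there are numbers $d_2<d_t<d_1<1$ such that $F$ has two local minima for $d_2<d<d_1$ and one otherwise. The global minimum jumps from the smaller to the larger one at $d_t$. The smaller one, the polaron, disappears at $d_1$.*

*(iii) Critical point. The fourth derivative $F_4=F''''(x_c)$ is positive. As $\lambda\nearrow\lambda_c$, the jump in $x$ is asymptotic to $2\sqrt{12(\lambda_c-\lambda)/F_4}$. At $\lambda=\lambda_c$ the minimizer obeys $x-x_c\sim[6v(d-d_c)/F_4]^{1/3}$, where $d_c$ is the detuning at which $x=x_c$.*

*(iv) Critical line. The function $\lambda_c$ is positive, strictly decreasing, and tends to zero as $\nu\to\nu_{\max}$. At low density,*

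$$
\lambda_c(\nu)=\frac{64\pi}{9}\ln\frac1\nu+O(1).\tag{15}
$$

The point $d_1$ is the polaronic instability of Refs. [5,6]. It always lies at negative scattering length. In physical variables, the boundary between instability and crossover is

$$
\frac{a_B^c}{\ell}=\Big(\frac mM\Big)^2\frac{\lambda_c(nM/m)}{16\pi^2}
=\frac{4}{9\pi}\Big(\frac mM\Big)^2\left[\ln\frac{m}{Mn}+O(1)\right],\tag{16}
$$

where the last form holds for small $nM/m$. The coefficient $4/9\pi$ does not depend on the potentials.

### 5.3 Arbitrary mass ratio

**Corollary.** *Fix $m/M$ and $n$, let $\theta\to0$, and take $g-1$ of order $\theta^{1/3}$. Put $\gamma=3\sqrt{\kappa m/M}-8\pi\sqrt n$. If $\gamma>0$, the ground-state amplitude jumps from $A=o(\theta^{-1/3})$ to $A_t$ at $g=g_t$, where*

$$
g_t-1\sim\frac3v\Big(\frac{\theta\gamma^2}{4}\Big)^{1/3},\qquad A_t\sim\Big(\frac{\gamma}{2\theta}\Big)^{1/3}.\tag{17}
$$

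*If $\gamma\le0$, the scaled amplitude depends continuously on the scaled coupling.*

*Proof.* Here $\Omega_*=\infty$, and $\Omega F=\gamma A-(g-1)vA^2+\theta A^4$. For $\gamma>0$, the minimum leaves $A=0$ when $(g-1)v$ exceeds $\min_A(\gamma/A+\theta A^2)$. This gives Eq. (17). For $\gamma\le0$, $F$ is strictly convex in $x$. Theorem 1(b) transfers both statements to the ground state. ∎

For every mass ratio, weak repulsion therefore produces the jump precisely when $n<(9\kappa/64\pi^2)\,m/M$.

### 5.4 Discussion

Equation (1) reproduces two known limits. Without recoil and at $g=1$, its minimum is $-3(\pi n)^{2/3}(\ell/a_B)^{1/3}$. This is the static unitary energy of Refs. [8,9], whose length $R$ equals $\ell$ for contact repulsion. For a heavy impurity and small $A$, Eq. (5) and $4\pi/a\simeq(g-1-\varepsilon)v$ give the mean-field energy $4\pi an$.

The logarithm in Eq. (15) comes from a term $-\frac{64\pi}3s^2\ln(1/s)$ in $\mathcal R(s)$. The mediated attraction grows as the cloud shrinks, and so exceeds any fixed $\lambda$ at low enough density. The analytical model of Ref. [6] has no such term. The mechanism resembles that of Coleman and Weinberg [14], and related logarithms occur in the weak-coupling polaron energy [12,15].

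The results have the following limits.

- They are asymptotic, with no rate of convergence. At finite parameters the ground state in a box is analytic in $g$, and the jump is sharp only in the limit.
- The box obeys Eq. (7). The answer does not depend on $L$ in this range, but we have not taken $L\to\infty$ first.
- Equation (15) describes the limiting curve, with $m/M\to0$ taken before $\nu\to0$.
- The critical point found in Ref. [6] for light impurities, with $a_B$ comparable to the range, lies outside our regime.

## 6 Analysis of the Landau function

We now prove Theorem 2. The key is that $J(x)=x^{5/2}\mathcal R'''(x)$ is monotone.

**Monotonicity.** By Eq. (4) and Appendix D, $t(\omega)=1/4\chi(\omega)$ increases from $0$ to $\infty$. Let $\omega(t)$ be its inverse. Differentiating $\mathcal R$ and integrating by parts gives

$$
\mathcal R''(x)=-\frac3\pi\int_0^\infty\frac{\omega(t)\,dt}{(t+x)^3},\qquad
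J(x)=\frac9\pi\int_0^\infty\Theta(xy)\frac{\sqrt y\,dy}{(1+y)^4},\tag{18}
$$

where $\Theta(t)=\omega(t)/\sqrt t=2\sqrt{\omega^2\chi(\omega)}$. By the spectral theorem, $\omega^2\chi$ rises from $0$ to $\kappa$ with positive derivative. Since $\int_0^\infty\sqrt y\,(1+y)^{-4}dy=\pi/16$, the function $J$ rises from $0$ to $9\sqrt\kappa/8$, with $J'>0$. This proves that $x_c$ exists and is unique exactly for $\nu<\nu_{\max}$.

**Convexity.** We have

$$
F''=\mathcal R''+2\lambda+2\pi\sqrt\nu\,x^{-3/2},\qquad F'''=x^{-5/2}\left[J(x)-3\pi\sqrt\nu\right].
$$

The function $F''$ tends to $+\infty$ as $x\to0$ and to $2\lambda$ as $x\to\infty$. If $\nu\ge\nu_{\max}$, it decreases throughout and stays positive. Otherwise it has a single minimum, $F''(x_c)=2(\lambda-\lambda_c)$. This value lies below $2\lambda$, so $\lambda_c>0$. Since $F'$ runs from $-\infty$ to $+\infty$, part (i) follows from the implicit function theorem.

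**Coexistence.** For $\lambda<\lambda_c$, $F''$ has exactly two zeros $x_1<x_2$. Write $F'=Q(x)-dv$ and $d_i=Q(x_i)/v$. The function $Q$ increases up to $x_1$, decreases up to $x_2$, and then increases again. So there are two local minima $x_-<x_+$ precisely for $d_2<d<d_1$.

The difference $F(x_+)-F(x_-)$ is positive at $d_2$ and negative at $d_1$. Its derivative with respect to $d$ is $-v(x_+-x_-)<0$, so it vanishes at a unique $d_t$. Using $F''(x_1)=0$ and the convexity of $\mathcal R'$,

$$
vd_1=\mathcal R'(x_1)-x_1\mathcal R''(x_1)-6\pi\sqrt{\nu/x_1}<\mathcal R'(0)=v.
$$

This proves (ii).

**Critical point.** We have $F'''(x_c)=0$ and $F_4=x_c^{-5/2}J'(x_c)>0$. With $y=x-x_c$,

$$
F=F(x_c)+F'(x_c)\,y+(\lambda-\lambda_c)y^2+\frac{F_4}{24}y^4+O(y^5).
$$

Rescaling $y$ by $\sqrt{\lambda_c-\lambda}$ shows that the degenerate minima have $y^2\sim12(\lambda_c-\lambda)/F_4$. At $\lambda=\lambda_c$ we have $F'(x_c)=-v(d-d_c)$, which gives the cube root in (iii).

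**Critical line.** Since

$$
\lambda_c=\max_x\left[-\tfrac12\mathcal R''(x)-\pi\sqrt\nu\,x^{-3/2}\right],
$$

it decreases strictly with $\nu$. It vanishes as $\nu\to\nu_{\max}$, because then $x_c\to\infty$. Appendix D shows that

$$
\chi(\omega)=\frac{2\sqrt2\,\pi}{3\sqrt\omega}+O(1)\qquad(\omega\to0),\tag{19}
$$

so $\omega(t)=\frac{128\pi^2}9t^2[1+O(t)]$. Equation (18) then gives, for small $x$,

$$
\mathcal R''(x)=-\frac{128\pi}3\ln\frac1x+O(1),\qquad J(x)\sim\frac{128\pi}3x^{3/2}.
$$

Hence $x_c\sim(9\sqrt\nu/128)^{2/3}$, and Eq. (14) yields Eq. (15). ∎

## 7 Conclusion and Outlook

We have shown that the polaron-to-cluster transition is a property of the microscopic Hamiltonian in the limit of weak repulsion. The Landau function (1) gives the energy and the cloud size for every mass ratio. For heavy impurities it has exactly one critical line, with exponents $\beta=1/2$ and $\delta=3$ in the usual notation, and with the universal low-density form (16).

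Natural next steps are to take the thermodynamic limit first and to determine how the jump is rounded at finite mass ratio. Equation (16) could also be tested with quantum Monte Carlo, since its input requires only the one-body problem.

## Appendix A: Lower bound

Let $\Psi$ be real and normalized, with $Y\to x$ in probability. After passing to a subsequence we may assume $\langle H\rangle-E_0\le C\Omega$, so Eq. (13) holds. Note that $\phi\to\psi$ locally, with all derivatives.

### A.1 Shape of the cloud

Fix $p\in C_c^\infty$ and set $\tilde p=p-w\int p\phi^2/\int w\phi^2$. The function $\phi^2\tilde p$ has zero integral. It therefore equals $\nabla\cdot(\phi^2\mathbf K)$ for a uniformly bounded smooth field $\mathbf K$, supported in a ball of fixed radius $r$. With $y=\rho(\tilde p)$, integration by parts gives

$$
\langle y\tanh y\rangle=-\frac2Z\sum_i\int\tanh(y)\,\Psi\,\mathbf K(\mathbf r_i)\cdot\mathbf D_i\Psi-\frac1Z\left\langle\operatorname{sech}^2(y)\,\rho(\mathbf K\cdot\nabla\tilde p)\right\rangle .
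$$

By Eq. (13), the right side is at most $CZ^{-1}\sqrt{\langle N_r\rangle D_0}+C\langle N_r\rangle/Z^2=O(\sqrt\eta)$. Thus

$$
\rho(p)\to x\int p\,\psi^2\tag{20}
$$

in probability, and also in the mean, because the second moments are bounded. Since $\int V\psi=\int\nabla^2\psi=-4\pi$, it follows that

$$
\langle\rho(dV+\beta V/\psi)\rangle\to-dvx-4\pi\beta x.\tag{21}
$$

For a smooth cutoff $0\le\zeta\le1$ of compact support, the kernel $\zeta(\mathbf r)U(\mathbf r-\mathbf r')\zeta(\mathbf r')$ is a uniform limit of finite sums of products of test functions. The terms with $i=j$ contribute $O(\theta Z)=o(\Omega)$. Equation (20) and Fatou's lemma, followed by $\zeta\to1$, give

$$
\liminf\,\langle I_0\rangle/\Omega\ge\lambda x^2.\tag{22}
$$

### A.2 Recoil

Let $x>0$, $A^2=xZ$ and $s=\varepsilon A^2=\Omega^2x$. Fix a finite-dimensional real space $\mathcal U\subset hC_c^\infty$. Choose an orthonormal basis $u_\alpha=hz_\alpha$ with $\langle z_\alpha,hz_\beta\rangle=\delta_{\alpha\beta}/e_\alpha$. Put $\mathsf E=\operatorname{diag}(e_\alpha)$, and let $\mathsf f_j$ be the vector with entries $\langle u_\alpha,f_j\rangle$. Define

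$$
\mathbf K_\alpha=\nabla(z_\alpha/\psi),\qquad p_\alpha=-\phi^{-2}\nabla\cdot(\phi^2\mathbf K_\alpha),
$$

$$
X_\alpha=\frac1A\sum_ip_\alpha(\mathbf r_i),\qquad T_\alpha=\frac1A\sum_i\mathbf K_\alpha(\mathbf r_i)\cdot\mathbf D_i,\qquad S_j=\frac1A\sum_i\partial_{i,j}.
$$

Then $p_\alpha\to u_\alpha/\psi$ in $C^1$. We will use the identity $\int\psi^2\nabla(z/\psi)\cdot\nabla(z'/\psi)=\langle z,hz'\rangle$.

**Removing rare configurations.** By Eq. (20), the Gram matrix $\sqrt{e_\alpha e_\beta}\,\rho(\mathbf K_\alpha\cdot\mathbf K_\beta)/x$ tends to the identity in probability. Multiply $\Psi$ by a smooth function $0\le\Xi\le1$ of its entries. We take $\Xi=1$ near the identity, and $\Xi=0$ unless the matrix is at most $1+\sigma$.

Then $\|\Xi\Psi\|\to1$, and Eq. (20) remains valid. By Eq. (13),

$$
\Big\langle\sum_i|\nabla_i\Xi|^2+\varepsilon\Big|\sum_i\nabla_i\Xi\Big|^2\Big\rangle\le\frac C{Z^2}\left\langle N_r+\varepsilon N_r^2\right\rangle=O(\eta\Omega).\tag{23}
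$$

Replacing $\Psi$ by $\Xi\Psi/\|\Xi\Psi\|$ thus raises $D_0+\varepsilon\|\mathbf P\Psi\|^2$ by at most $o(\Omega)$. For the new state, Bessel's inequality at each point of configuration space gives

$$
(1+\sigma)\left[D_0+\varepsilon\|\mathbf P\Psi\|^2\right]\ge\sum_\alpha e_\alpha\|T_\alpha\Psi\|^2+s\sum_j\|S_j\Psi\|^2.\tag{24}
$$

**Completing squares.** Let $\Gamma_{\alpha\beta}=\langle X_\alpha X_\beta\rangle$. Integration by parts and Eq. (20) give

$$
\begin{aligned}
2\langle X_\beta\Psi,T_\alpha\Psi\rangle&=\Gamma_{\alpha\beta}-\langle\rho(\mathbf K_\alpha\cdot\nabla p_\beta)\rangle/x=\Gamma_{\alpha\beta}-\delta_{\alpha\beta}+o(1),\\
2\langle X_\beta\Psi,S_j\Psi\rangle&=-\langle\rho(\partial_jp_\beta)\rangle/x=2(\mathsf f_j)_\beta+o(1).
\end{aligned}
$$

Set $\mathsf E'=\mathsf E+4s\sum_j\mathsf f_j\mathsf f_j^T$ and

$$
\mathsf B=\mathsf E'^{-1/2}\left(\mathsf E'^{1/2}\mathsf E\,\mathsf E'^{1/2}\right)^{1/2}\mathsf E'^{-1/2}.
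$$

Then $\mathsf B\mathsf E'\mathsf B=\mathsf E$. This identity implies $\|\mathsf B\|\le C$ and $s|\mathsf B\mathsf f_j|\le C\sqrt s=O(\Omega)$, uniformly in $s$.

We apply $\|\xi\|^2\ge2\langle\xi',\xi\rangle-\|\xi'\|^2$ to each term of Eq. (24). For $\xi=T_\alpha\Psi$ we take $\xi'=\frac12[(1-\mathsf B)X]_\alpha\Psi$. For $\xi=S_j\Psi$ we take $\xi'=(\mathsf B\mathsf f_j)\cdot X\,\Psi$. The right side of Eq. (24) is then at least

$$
\tfrac12\operatorname{Tr}(\mathsf B\mathsf E'-\mathsf E)-\tfrac14\operatorname{Tr}\left[(\mathsf B\mathsf E'\mathsf B-\mathsf E)\Gamma\right]-o(\Omega).
$$

The unknown covariance $\Gamma$ drops out exactly. The remaining trace is

$$
\mathcal R_{\mathcal U}(s)=\tfrac12\operatorname{Tr}\left[\left(\mathsf E^{1/2}\mathsf E'\mathsf E^{1/2}\right)^{1/2}-\mathsf E\right]=\frac1{2\pi}\int_0^\infty\ln\det\left[1+4s\chi^{\mathcal U}(\omega)\right]d\omega,\tag{25}
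$$

with the $3\times3$ matrix $\chi^{\mathcal U}_{jk}=\mathsf f_j\cdot\mathsf E(\mathsf E^2+\omega^2)^{-1}\mathsf f_k$. The last step uses $\int_0^\infty\ln\frac{\omega^2+e'^2}{\omega^2+e^2}\,d\omega=\pi(e'-e)$. Formulas of this type are familiar for oscillators coupled to a bath [16].

**Enlarging $\mathcal U$.** The space $C_c^\infty$ is a core for $h$, and $h$ has no kernel because $\psi\notin L^2$. Hence $hC_c^\infty$ is a core for $h^{-1/2}$. Take increasing spaces $\mathcal U$ whose union is dense in the graph norm of $h^{-1/2}$.

The matrix $\mathsf E^{-1}$ represents the form of $h^{-1}$ on $\mathcal U$. So the Galerkin approximations $(1+\mathsf E^{-1})^{-1}$, extended by zero, converge strongly to $(1+h^{-1})^{-1}$. The function $e/(e^2+\omega^2)$ is continuous in $e/(1+e)\in[0,1]$ and vanishes at zero. Therefore $\chi^{\mathcal U}_{jk}\to\chi\,\delta_{jk}$, and Fatou's lemma gives $\liminf\mathcal R_{\mathcal U}(s)\ge\mathcal R(s)$.

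Letting $\sigma\to0$, we conclude for $\Omega_*<\infty$ that

$$
\liminf\,\left[D_0+\varepsilon\|\mathbf P\Psi\|^2\right]/\Omega\ \ge\ \Omega_*^{-1}\mathcal R(\Omega_*^2x).\tag{26}
$$

Now let $\Omega_*=\infty$. The substitution $\omega=\sqrt s\,y$ in Eq. (25) shows that $\mathcal R_{\mathcal U}(s)/\sqrt s$ is nondecreasing. The left side of Eq. (26) is thus at least $\sqrt{x/s_0}\,\mathcal R(s_0)$ for every $s_0>0$. By Eq. (5), it is at least $3\sqrt{\kappa x}$.

### A.3 Summing the terms

Insert Eqs. (21), (22) and (26) into Eq. (10), and let $\sigma\to0$. For $x>0$, the choice $\beta=\sqrt{\nu/x}$ turns $-4\pi\beta x-4\pi\nu/\beta$ into $-8\pi\sqrt{\nu x}$. For $x=0$, drop the nonnegative recoil term and let $\beta\to\infty$ after $\eta\to0$. This proves the inequality in Theorem 1(a).

## Appendix B: Trial states

For $x=0$ the constant function suffices. For $x>0$ take

$$
\Phi=c+A\,\psi(r)\,\zeta(r/L),\qquad A^2=xZ,
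$$

where $\zeta$ is smooth, equal to one below $1/4$ and zero above $1/2$. Fix $c>0$ by $\|\Phi\|^2=N$. Since $A/\sqrt n=O(1/\eta)$, we have $c^2=n[1+O(1/\eta L)]$.

Using $h\psi=0$ and $\int V\psi=-4\pi$,

$$
\langle\Phi,(-\nabla^2+gV)\Phi\rangle=-\eta dvA^2-8\pi cA+O(A^2/L)+o(\Omega)=-\Omega\left(dvx+8\pi\sqrt{\nu x}\right)+o(\Omega).
$$

The function $\Phi^2-n$ has zero integral. It equals $A^2\psi^2\zeta^2$ plus a remainder of squared norm $O(nA^2L)$, and $\theta nA^2L=O(\eta^2L\Omega)=o(\Omega)$. Hence

$$
\frac\theta2\iint\Phi^2\,U\,\Phi^2=E_{\rm mf}+\lambda x^2\Omega+o(\Omega).
$$

It remains to obtain the recoil term.

### B.1 The case $\Omega_*=\infty$

We use a product state in the laboratory frame, as in self-trapping theory [17]. All bosons occupy $\Phi/\sqrt N$. The impurity has a Gaussian density of variance $\tau$ per direction, cut off at distance $L/4$ with negligible error.

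The kinetic energy of the impurity is $3\varepsilon/4\tau$. Averaging $V$ over its position adds $3\kappa\tau A^2[1+o(1)]$. For $\tau=\eta/(2\sqrt{\kappa x})$, the sum is $3\Omega\sqrt{\kappa x}+o(\Omega)$.

To return to Eq. (2), take

$$
\Psi=\left[\int|\Psi_{\rm lab}(\mathbf R,\mathbf R+\mathbf r_1,\dots,\mathbf R+\mathbf r_N)|^2\,d^3R\right]^{1/2}.
$$

This preserves the distribution of relative positions. By the Cauchy-Schwarz inequality it does not raise the kinetic energy. At fixed $\mathbf R$, the variable $Y$ is a sum of independent terms with variance $O(1/Z)$. Since $\mathbf R\to0$ in probability, $Y\to x$.

### B.2 The case $\Omega_*<\infty$

Let $\mathcal S$ be a finite-dimensional space of odd real functions in $C_c^\infty$. For $u\in\mathcal S$ put $\Psi_u=N^{-N/2}(\Phi+u)^{\otimes N}$. Since $\Phi$ is even,

$$
\langle\Psi_u,\Psi_{u'}\rangle=\left(1+\langle u,u'\rangle/N\right)^N\to e^{\langle u,u'\rangle}.
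$$

The functions $u,u'$ add $\langle u,hu'\rangle+o(1)$ to the one-body energy. They change the repulsion by $O(\theta A^3)+O(E_{\rm mf}/N)=o(1)$. In $P_j^2$, the one-body part gives $A^2\|f_j\|^2$ and the two-body part gives $-A^2\langle f_j,u-u'\rangle^2$, up to $o(A^2)$. With $s=\Omega_*^2x$,

$$
\begin{aligned}
\langle\Psi_u,(H-E_0)\Psi_{u'}\rangle\to e^{\langle u,u'\rangle}\Big[&\Omega_*\left(\lambda x^2-dvx-8\pi\sqrt{\nu x}\right)+\langle u,hu'\rangle\\
&+s\sum_j\left(\|f_j\|^2-\langle f_j,u-u'\rangle^2\right)\Big].
\end{aligned}
$$

The last two terms are the matrix elements, between the coherent vectors $e^{\hat b^\dagger(u)}|0\rangle$, of

$$
\int\hat b^\dagger_{\mathbf r}\,h\,\hat b_{\mathbf r}\,d^3r+s\sum_j\left[i\hat b(f_j)-i\hat b^\dagger(f_j)\right]^2 .
$$

On the Fock space over $\mathcal S$, this is a finite system of oscillators. Let $\Pi$ be the projection onto $\mathcal S$. The ground-state energy is $\mathcal R_{\mathcal S}(s)+s\sum_j\|(1-\Pi)f_j\|^2$, where $\mathcal R_{\mathcal S}$ is given by Eq. (25) with $\mathsf E=\Pi h\Pi$ and $\mathsf f_j=\Pi f_j$. Finite combinations of coherent vectors are dense in the form domain, so they approach this energy arbitrarily closely. Each $\Psi_u$ has $Y\to x$ in probability, and so does each such combination.

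Finally, let $\mathcal S$ increase to a form core of $h$ on odd functions. Galerkin convergence gives $\Pi f_j\to f_j$ and $\chi^{\mathcal S}_{jk}\to\chi\,\delta_{jk}$. The integrand in Eq. (25) lies between $0$ and $4s\operatorname{Tr}\chi^{\mathcal S}$. The integral of this majorant is $2\pi s\sum_j\|\Pi f_j\|^2$, which converges to the integral of its limit. Generalized dominated convergence gives $\mathcal R_{\mathcal S}(s)\to\mathcal R(s)$. A diagonal sequence completes the proof of Theorem 1(a).

## Appendix C: The ground state

Appendix B gives $\limsup\,(E-E_0)/\Omega\le\min F$. The ground state $\Psi$ therefore obeys Eq. (13).

Take a smooth partition $\sum_k\Xi_k(Y)^2=1$ into windows of width $\eta^{1/4}$, with $\sum_k\Xi_k'^2\le C\eta^{-1/2}$. Let $\pi_k=\|\Xi_k\Psi\|^2$, and let $E_k\ge E$ be the energy of the normalized state $\Xi_k\Psi$. The IMS localization formula, with the gradients estimated as in Eq. (23), gives

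$$
\sum_k\pi_kE_k=E+O(\eta^{1/2}\Omega).\tag{27}
$$

Any sequence of windows with $E_k-E_0\le C\Omega$ has bounded centres, by Eq. (13). Along a subsequence the centres converge to some $x$, and part (a) gives $\liminf\,(E_k-E_0)/\Omega\ge F(x)$.

Applied to the window of lowest energy, this proves $(E-E_0)/\Omega\to\min F$. It also shows that windows at a distance at least $\delta$ from the minimizers of $F$ have $E_k\ge E+c_\delta\Omega$ for small $\eta$, with $c_\delta>0$. By Eq. (27), their total weight tends to zero. This proves Theorem 1(b). ∎

## Appendix D: Low-frequency response

We have $\chi(\omega)=\operatorname{Re}\langle f_1,(h-i\omega)^{-1}f_1\rangle$. From $\nabla^2\psi=V\psi$, the Fourier transform of $\psi$ is $4\pi\varphi(k)/k^2$, where $\varphi$ is a radial Schwartz function with $\varphi=1+O(k^2)$. Replacing $h$ by $-\nabla^2$ gives

$$
\chi_0(\omega)=\frac83\int_0^\infty\frac{\varphi(k)^2k^2}{k^4+\omega^2}\,dk=\frac{2\sqrt2\,\pi}{3\sqrt\omega}+O(1).
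$$

Let $y_\omega=(-\nabla^2-i\omega)^{-1}f_1$. This function is odd, so its Fourier representation gives

$$
|y_\omega(\mathbf r)|\le Cr\int\frac{|\varphi(k)|}{k^2}\,d^3k,
$$

uniformly in $\omega$. The resolvent identity, applied twice, yields

$$
|\chi-\chi_0|\le\int|V||y_\omega|^2+\|h^{-1/2}Vy_\omega\|^2 .
$$

The function $Vy_\omega$ lies in the p-wave sector. There $h\ge2/r^2$, because the s-wave radial operator is nonnegative. The last term is thus at most $\frac12\|rVy_\omega\|^2$. Both terms stay bounded as $\omega\to0$, which proves Eq. (19). ∎
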